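\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\PH}{\mathrm{PH}}
\newcommand{\PSPACE}{\mathrm{PSPACE}}
\newcommand{\DisjNP}{\mathrm{DisjNP}}
\newcommand{\TAUT}{\mathrm{TAUT}}
\newcommand{\leqmpp}{\leq_{\mathrm{m}}^{\mathrm{pp}}}

\title{Recursive Jump Operators and Generic Sparse Oracles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khaniki (FOCS 2024) asked whether $\TAUT$ must have a recursive jump operator if it has no optimal proof system. Egidy (ICALP 2026) ruled out a relativizable positive answer by constructing an oracle with the following properties.
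\begin{itemize}
\item[$B$:] $\PH$ is infinite, $\DisjNP$ has no complete pair, and $\TAUT$ has neither an optimal proof system nor a recursive jump operator.
\end{itemize}
We give a short proof of this theorem, including its sparse version over an arbitrary base oracle. Our construction has a single rule, which does not mention proof systems, jump operators or disjoint pairs: in step $s$, make the $s$-th oracle machine halt if possible. One lemma about the resulting oracle yields both the absence of complete pairs and the absence of recursive jump operators. The argument for jump operators applies to every non-empty set in $\PSPACE$.
\end{abstract}

\section{Introduction}

A proof system for a set $L$, in the sense of Cook and Reckhow \cite{cr79}, is a polynomial-time function with range $L$. It is optimal if it simulates every proof system for $L$, that is, matches its proof lengths up to a polynomial. If $L$ has no optimal proof system, then each system for $L$ fails to simulate some other one. A recursive jump operator is an algorithm that finds the other system from the code of the given one. For the set $\TAUT$ of propositional tautologies this leads to two conjectures \cite{kp89,kha24}.
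\begin{itemize}
\item[] \textbf{C1}: \emph{There is no optimal proof system for $\TAUT$.}
\item[] \textbf{C2}: \emph{There is a recursive jump operator for $\TAUT$.}
\end{itemize}
Clearly C2 implies C1. Khaniki \cite[Problem 10]{kha24} asked about the converse.
\begin{itemize}
\item[] \textbf{Q}: \emph{Does {\rm C2} follow from {\rm C1}?}
\end{itemize}
Egidy \cite{egi26} proved that it does not follow by relativizable methods, even if the polynomial-time hierarchy is assumed to be infinite. The purpose of this paper is to simplify that proof.

\subsection{Previous Work}

\paragraph{Optimal proof systems and disjoint pairs.}
An optimal proof system for $\TAUT$ yields a complete disjoint $\NP$-pair \cite{raz94,kmt03}. Glaßer, Selman, Sengupta, and Zhang \cite{gssz04} constructed an oracle relative to which no such pair exists. Egidy and Glaßer \cite{eg25} obtained C1 together with an infinite $\PH$ by adding a sparse set to Yao's oracle \cite{yao85}.

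\paragraph{Recursive jump operators.}
Egidy \cite{egi26} shows that every base oracle can be extended by a sparse set so that complete pairs and recursive jump operators for $\TAUT$ both fail to exist. To our knowledge this is the only earlier proof. It is a priority construction with three families of tasks, a requirement function, and four validity conditions. The oracle contains witnesses for disjoint pairs, and also two kinds of code words, which grant and revoke the permission to simulate a proof system.

\paragraph{Generic oracles.}
Making the $s$-th machine halt whenever possible is a classical device of recursion theory. It goes back to Friedberg \cite{fri57} and underlies the notion of a $1$-generic set \cite{joc80}. For generic oracles in complexity theory, see Blum and Impagliazzo \cite{bi87} and Fenner, Fortnow, Kurtz, and Li \cite{ffkl03}.

\subsection{Our Contribution}

We reprove Egidy's oracle theorem at full strength (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}). Three changes make the proof short.
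\begin{itemize}
\item \emph{One restriction serves both goals.} To keep a witness pair disjoint, one allows at most one oracle word at certain lengths. We use the presence of two words at such a length as the signal that stops a simulation. Jump operators then need no restrictions of their own.
\item \emph{The jump operator runs under a clock.} Our witness proof system runs the alleged operator only for as many steps as its input allows. So it needs no permission from the oracle, and non-halting operators are not a separate case.
\item \emph{The construction is independent of its applications.} After these two changes, all tasks can be replaced by one genericity rule. The rule can always be carried out, and everything we need about its outcome is in Lemma~\ref{lem:generic}.
\end{itemize}
The proof excludes recursive jump operators for all non-empty sets in $\PSPACE$ at no extra cost, so we state it in that form.

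Several ideas are taken from \cite{egi26}: the witness proof system that applies the operator to its own code, stopping its simulation just beyond the first error, and the witness pairs with their two-word counting argument. The passage from the sparse oracle to C1 and to an infinite $\PH$ uses the same classical results as there (Facts~\ref{fact:pairs} and~\ref{fact:ph}). No lemma of \cite{egi26} is used.

\subsection{Sketch of the Oracle Construction}

We regard a machine as a test that halts when it finds a violation of some property. The oracle $O$ is built so that each test it passes is also passed robustly. We may cut $O$ off at any large length and insert one word there. At certain lengths, where $O$ itself has at most one word, we may even insert two.

\paragraph{Towards no recursive jump operators.}
Given an operator $J$, we consider systems $W$ that simulate $J(W)$ until they see a two-word stop signal. If a signal stops $W$ exactly at the first error of $J(W)$, then $W$ is sound and $J(W)$ is not. A test can search for this event, and $O$ passes the test if $J$ is correct. By robustness, there is a $W$ whose signals are absent from $O$, and inserting one of them never causes the event. Then $J(W)$ has no first error. Hence $W$ is sound and simulates $J(W)$.

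\paragraph{Towards no complete disjoint pairs.}
The disjointness of an alleged complete pair survives the insertion of two words. The correctness of a reduction from a witness pair survives the insertion of one word. A counting argument shows that these two statements are incompatible.

\section{Basic Definitions and Notations}

\paragraph{Sets.}
Let $\Sigma=\{0,1\}$. For $X\subseteq\Sigma^*$, the sets $X^{<n}$ and $X^{=n}$ consist of the words in $X$ of length less than $n$ and exactly $n$. The cardinality of $X$ is $\#X$, and $X$ is \emph{sparse} if $\#X^{<n}$ is polynomially bounded. In \cite{egi26}, words are identified with numbers so that $0\Sigma^*$ is $2\N+1$ and $\Sigma^*\setminus0\Sigma^*$ is $2\N$.

\paragraph{Machines.}
Let $P_1,P_2,\dots$ be a standard enumeration of oracle Turing transducers. We call $a$ the \emph{code} of $P_a$. Within $t$ steps, a machine can only query and output words of length at most $t$. A \emph{clocked} machine obeys one polynomial time bound relative to all oracles. All notions below are relativized by giving every machine involved the same oracle.

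\paragraph{Complexity classes.}
Relative to any oracle, $\TAUT$ denotes the standard $\coNP$-complete set. Space bounds also apply to the query tape. In particular, $\TAUT$ is a non-empty set in $\PSPACE$. The class $\DisjNP$ consists of the pairs of disjoint sets in $\NP$. We write $(C_0,C_1)\leqmpp(D_0,D_1)$ if some polynomial-time function maps $C_0$ into $D_0$ and $C_1$ into $D_1$. A pair in $\DisjNP$ is \emph{complete} if every pair in $\DisjNP$ reduces to it in this way.

\paragraph{Proof systems and jump operators.}
As in \cite{egi26}, a \emph{proof system} for $L$ is a transducer that runs in polynomial time and has range $L$. A proof system $F$ \emph{simulates} $G$ if there is a polynomial $q$ such that for every $x$ there is an $x'$ with $|x'|\le q(|x|)$ and $F(x')=G(x)$. A proof system for $L$ is \emph{optimal} if it simulates all proof systems for $L$. A \emph{recursive jump operator} for $L$ is a computable function $J$ on codes such that, whenever $P_a$ is a proof system for $L$, also $P_{J(a)}$ is one, and $P_a$ does not simulate $P_{J(a)}$.

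\paragraph{Known results.}
The first two facts are needed only for Theorem~\ref{thm:main} and Corollary~\ref{cor:main}.

\begin{fact}[\cite{raz94,kmt03}]\label{fact:pairs}
Relative to every oracle, if $\TAUT$ has an optimal proof system, then $\DisjNP$ has a $\leqmpp$-complete pair.
\end{fact}

\begin{fact}[\cite{bbs86,ls86}, in the relativized form of {\cite[Section 3.3]{eg25}}]\label{fact:ph}
Let $A\subseteq\Sigma^*\setminus0\Sigma^*$ and let $O\subseteq0\Sigma^*$ be sparse. If $\PH^A$ is infinite, then so is $\PH^{O\cup A}$.
\end{fact}

The third fact is Kleene's recursion theorem. We recall its proof, because the running time matters here.

\begin{fact}[\cite{kle38}]\label{fact:kleene}
For every oracle transducer $V$ there is a computable map $d\mapsto e_d$ such that $P_{e_d}$ on input $w$ runs $V(e_d,d,w)$. For fixed $d$, the additional time is polynomial in $|w|$.
\end{fact}
\begin{proof}
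Let $h(u,d)$ be the code of the transducer that replaces its input $w$ by $(u,d,w)$ and then runs the program $P_u$. The map $h$ is computable without an oracle. Let $v$ be the code of the transducer that on input $(u,d,w)$ computes $h(u,d)$ and then runs $V(h(u,d),d,w)$. Put $e_d=h(v,d)$.
\end{proof}

\section{Oracle Against a Positive Answer to Q}

\subsection{Notation for the Oracle Construction}

Fix a base oracle $A\subseteq\Sigma^*\setminus0\Sigma^*$. Until the end of the proof of Proposition~\ref{prop:pairs}, an \emph{oracle} is a set $X\subseteq0\Sigma^*$, and ``relative to $X$'' means relative to $X\cup A$. Since $A$ contains no word of $0\Sigma^*$, queries to such words are answered by $X$ alone.

A \emph{test} is a deterministic oracle machine without input. An oracle $X$ \emph{fails} a test if the test halts relative to $X$, and \emph{passes} it otherwise. Let $T_0,T_1,\dots$ list all tests. For $d\ge2$, let $H_d=\{d,3d,5d,\dots\}$ be the set of odd multiples of $d$.

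\subsection{Oracle Construction}

We define numbers $\ell_0<\ell_1<\cdots$ and finite oracles $O_s$ whose words are shorter than $\ell_s$, starting with $\ell_0=0$ and $O_0=\emptyset$. Given $\ell_s$ and $O_s$, call an oracle $X$ \emph{$s$-valid} if $X^{<\ell_s}=O_s$ and, for all $n\ge\ell_s$,
\[
\#X^{=n}\le
\begin{cases}
2&\text{if $2^s$ divides $n$,}\\
1&\text{otherwise.}
\end{cases}
\]
Note that $O_s$ is $s$-valid.

\paragraph{Step $s$.}
If some $s$-valid oracle fails $T_s$, let $X_s$ be such an oracle, and choose $\ell_{s+1}>\ell_s$ greater than the length of every query that $T_s$ makes relative to $X_s$. Otherwise, let $X_s=O_s$ and $\ell_{s+1}=\ell_s+1$. In both cases, put $O_{s+1}=X_s^{<\ell_{s+1}}$.

\begin{definition}[Generic sparse oracle]
Let $O=\bigcup_{s\in\N}O_s$.
\end{definition}

\begin{lemma}\label{lem:generic}
The oracle $O$ has at most two words of each length. For every test $T$ that $O$ passes, there is a $d\ge2$ such that the following holds for all $n\ge d$ and all $Z\subseteq0\Sigma^{n-1}$.
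\begin{enumerate}[label={\rm(\roman*)}]
\item If $\#Z\le1$, then $O^{<n}\cup Z$ passes $T$.
\item If $n\in H_d$ and $\#Z\le2$, then $O^{<n}\cup Z$ passes $T$.
\item If $n\in H_d$, then $\#O^{=n}\le1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every $(s+1)$-valid oracle is $s$-valid: below length $\ell_{s+1}$ it agrees with the $s$-valid oracle $X_s$, and from there on it obeys bounds that are at least as strict. So $O^{<\ell_r}=O_r$ is $s$-valid for all $r\ge s$. Since the $\ell_r$ are unbounded, $O$ is $s$-valid for every $s$. The case $s=0$ gives the first assertion.

Let $O$ pass $T=T_s$. If some $s$-valid oracle failed $T$, then so would $X_s$, and so would $O$, which agrees with $X_s$ on all queries made. Hence every $s$-valid oracle passes $T$. Put
\[
d=2^s(2\ell_{s+1}+1).
\]
Then $d>\ell_{s+1}$, and the elements of $H_d$ are divisible by $2^s$ but not by $2^{s+1}$. Therefore the oracles in (i) and (ii) are $s$-valid, and (iii) holds because $O$ is $(s+1)$-valid.
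\end{proof}

\begin{proposition}\label{prop:jump}
Relative to $O$, no non-empty set in $\PSPACE$ has a recursive jump operator.
\end{proposition}
\begin{proof}
Relative to $O$, let $L\ne\emptyset$ be in $\PSPACE$, and suppose that the transducer $J$ computes a jump operator for $L$. Choose a machine $D$ that decides $L$ relative to $O$ and that, relative to every oracle, halts on each input $y$ and queries only words of length at most $p(|y|)$. Here $p$ is a polynomial with coefficients in $\N$ and $p(t)\ge t$. Fix a proof system $F$ for $L$ relative to $O$. For example, $F$ may map $1^t0y$ to $y$ if $D$ accepts $y$ within $t$ steps, and all other inputs to a fixed element of $L$.

\medskip\noindent\emph{Error times.}
Let $G$ be the transducer that on input $(e,x)$ computes $b=J(e)$ and then simulates $P_b(x)$. Relative to an oracle $X$, call $t$ an \emph{error time of $e$} if, for some $x$ with $|x|<t$, the computation $G(e,x)$ halts within $t$ steps and $D$ rejects its output. An oracle machine can decide this from $e$ and $t$, and the answer depends only on the oracle words of length at most $p(t)$.

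\medskip\noindent\emph{Witness proof systems.}
For $d\ge2$ and $t\in\N$, define the \emph{stop signal}
\[
Z_{d,t}=\{0^n,\,0^{n-1}1\},\qquad\text{where } n=d\,(2p(t)+1).
\]
Its length $n$ lies in $H_d$ and exceeds $p(t)$. By Fact~\ref{fact:kleene}, there are transducers $W_d$, with codes $e_d$ computable from $d$, that work as follows.
\begin{quote}
On input $1^t0x$, check that $|x|<t$, that none of $Z_{d,0},\dots,Z_{d,t}$ is a subset of the oracle, and that $G(e_d,x)$ halts within $t$ steps. If all checks succeed, output $G(e_d,x)$. Otherwise, output $F(x)$. On inputs from $1^*$, output $F(\varepsilon)$.
\end{quote}
Relative to $O$, each $W_d$ runs in polynomial time, and its range contains $L$ because $W_d(0x)=F(x)$. A word outside $L$ can only be output when all checks succeed. So, relative to $O$:
\begin{itemize}
\item[$(*)$] If $W_d$ is not a proof system for $L$, then $e_d$ has an error time $u$ such that none of $Z_{d,0},\dots,Z_{d,u}$ is a subset of $O$.
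\end{itemize}

\noindent\emph{The test.}
Let $T$ search for $d\ge2$ and $t$ such that $t$ is the least error time of $e_d$ and $Z_{d,t}$ is a subset of the oracle. It halts when it finds them.

We claim that $O$ passes $T$. Suppose that $T$ finds $d$ and $t$ relative to $O$. Every error time of $e_d$ is at least $t$, and $Z_{d,t}\subseteq O$. So $W_d$ is a proof system for $L$ by $(*)$. But $P_{J(e_d)}$ outputs a word outside $L$, since $e_d$ has an error time. This is impossible for a jump operator, and the claim follows.

Now let $d$ be given by Lemma~\ref{lem:generic} for $T$. Suppose that $e_d$ has an error time relative to $O$. Let $t$ be the least one, and let $n$ be the length of the words in $Z_{d,t}$. Since $n>p(t)$, the number $t$ is also the least error time of $e_d$ relative to $O^{<n}\cup Z_{d,t}$. This oracle therefore fails $T$, contrary to Lemma~\ref{lem:generic}(ii).

Hence, relative to $O$, the code $e_d$ has no error time, and $W_d$ is a proof system for $L$ by $(*)$. So $b=J(e_d)$ is the code of a proof system for $L$. As $P_b$ runs in polynomial time, there is a polynomial $q$ with $q(m)>m$ such that $G(e_d,x)$ halts within $q(|x|)$ steps for all $x$. By Lemma~\ref{lem:generic}(iii), no $Z_{d,t}$ is a subset of $O$. Thus
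\[
W_d(1^{q(|x|)}0x)=P_b(x)\qquad\text{for all }x.
\]
So $W_d=P_{e_d}$ simulates $P_{J(e_d)}$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:pairs}
Relative to $O$, the class $\DisjNP$ has no $\leqmpp$-complete pair.
\end{proposition}
\begin{proof}
Suppose that the clocked non-deterministic machines $N_0$ and $N_1$ accept a complete pair relative to $O$. Let $T$ search for a word accepted by both machines. Then $O$ passes $T$. Let $d$ be given by Lemma~\ref{lem:generic} for $T$. For $i\in\{0,1\}$, let $S_{i,n}$ be the set of words of length $n$ that begin with $0i$, and put
\[
C_i=\{0^n\mid n\in H_d\text{ and }O\cap S_{i,n}\ne\emptyset\}.
\]
The sets $C_0$ and $C_1$ are in $\NP$ relative to $O$, and they are disjoint by Lemma~\ref{lem:generic}(iii). So, relative to $O$, some clocked transducer $R$ reduces $(C_0,C_1)$ to $(L(N_0),L(N_1))$. Let the polynomial $q(n)$ bound the number of steps of $R(0^n)$ followed by either $N_i$, relative to all oracles.

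Let $T'$ search for $n\in H_d$ and $i\in\{0,1\}$ such that the oracle meets $S_{i,n}$ and $N_i$ rejects $R(0^n)$. Then $O$ passes $T'$. By Lemma~\ref{lem:generic}(i) for $T'$, all sufficiently large $n\in H_d$ satisfy the following for both $i$ and all $z\in S_{i,n}$:
\[
N_i\text{ accepts }R(0^n)\text{ relative to }O^{<n}\cup\{z\}.
\]
Fix such an $n$ with $2^{n-2}>2q(n)$. For each $z$, fix an accepting path of this computation, and let $Q(z)$ be the set of words queried by $R$ or on that path. Then $\#Q(z)\le q(n)$.

Among the $2^{n-2}\cdot2^{n-2}$ pairs $(z_0,z_1)\in S_{0,n}\times S_{1,n}$, at most $2q(n)\cdot2^{n-2}$ satisfy $z_1\in Q(z_0)$ or $z_0\in Q(z_1)$. Choose a pair that satisfies neither. Both fixed computations are then unchanged relative to $O^{<n}\cup\{z_0,z_1\}$, so relative to this oracle $N_0$ and $N_1$ both accept $R(0^n)$. This oracle therefore fails $T$, contrary to Lemma~\ref{lem:generic}(ii).
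\end{proof}

\begin{theorem}\label{thm:main}
For every $A\subseteq\Sigma^*\setminus0\Sigma^*$ there is a sparse $O\subseteq0\Sigma^*$ such that the following holds relative to $O\cup A$.
\begin{enumerate}[label={\rm(\roman*)}]
\item $\DisjNP$ has no $\leqmpp$-complete pair.
\item $\TAUT$ has no optimal proof system.
\item No non-empty set in $\PSPACE$ has a recursive jump operator. In particular, $\TAUT$ has none.
\end{enumerate}
\end{theorem}
\begin{proof}
The set $O$ constructed above is sparse by Lemma~\ref{lem:generic}. Statement (i) is Proposition~\ref{prop:pairs}, statement (ii) follows from it by Fact~\ref{fact:pairs}, and statement (iii) is Proposition~\ref{prop:jump}.
\end{proof}

\begin{corollary}\label{cor:main}
There is an oracle $B$ relative to which $\PH$ is infinite and statements {\rm(i)--(iii)} of Theorem~\ref{thm:main} hold. Hence no relativizable proof derives {\rm C2} from {\rm C1}, even with an infinite $\PH$ as an additional hypothesis.
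\end{corollary}
\begin{proof}
By Yao \cite{yao85}, there is a set $Y$ such that $\PH^Y$ is infinite. Let $A=\{1y\mid y\in Y\}$, so that $\PH^A$ is infinite as well. Take $O$ from Theorem~\ref{thm:main} and put $B=O\cup A$. By Fact~\ref{fact:ph}, $\PH^B$ is infinite.
\end{proof}

\end{document}
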